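\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\bN}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ang}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title[Chern number inequalities for arrangements]{Chern number inequalities for hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The logarithmic Chern numbers of a line arrangement over any field are known to satisfy $c_1^2\le 3c_2$. We prove the Miyaoka--Yau inequality in every dimension and every characteristic for arrangements that contain one generic hyperplane, and we prove it with an explicit error term for all arrangements. We also show that, in the presence of a generic hyperplane, the ratio of any Chern number to the top one is at most its value for projective space. This last result holds for matroids. The constants are optimal.
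\end{abstract}

\maketitle

\section{Introduction}

The Miyaoka--Yau inequality
\begin{equation}\label{eq MY}
2(d+1)\,c_2c_1^{d-2}\ \ge\ d\,c_1^d
\end{equation}
holds for the logarithmic cotangent bundle of a $d$-dimensional complex projective simple normal crossing pair with nef log canonical class (see \cite{GT}). In positive characteristic it fails already for surfaces \cite{Ea}. A. Langer \cite{La} recovered it for logarithmic surfaces under a hypothesis of liftability modulo $p^2$. Hyperplane arrangements need not lift. Nevertheless, Eterovi\'c, Figueroa and Urz\'ua \cite{EFU} showed that (\ref{eq MY}) holds for line arrangements over any field, and E. Mannino \cite{Ma} extended this to matroids of rank three. In that case the inequality is the theorem of de Bruijn and Erd\H{o}s.

This note is about what happens in higher dimension. We prove (\ref{eq MY}) over every field, and for every $d$, when one of the hyperplanes is generic, the others being arbitrary. Under the same hypothesis we find the optimal upper bound for every Chern number in terms of the Euler characteristic. Without the hypothesis we obtain both statements in a weaker form. Different inequalities of Miyaoka--Yau type have been proved in \cite{BP}, for weighted complex arrangements of Calabi--Yau type, and in \cite{Ch}, for the non-logarithmic tangent class of a matroid polarized by the hyperplane class.

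Let $K$ be an algebraically closed field and let $V$ be a $K$-vector space of dimension $r=d+1\ge 3$. Let $\cA$ be an arrangement of $n$ distinct hyperplanes in $\bP(V)=\bP^d$, given by linear forms $\ell_e$, $e\in E$, which span $V^*$. Let $M$ be its matroid. Let $W$ be the maximal wonderful model of \cite{DP}. Its boundary $D$ has one component $D_F$ for each nonempty proper flat $F$ of $M$. Put
$$c_i=c_i(\Omega^1_W(\log D)).$$
For a partition $\lambda$ of $d$, the Chern number $c_\lambda$ is the degree of $\prod_i c_{\lambda_i}$. It depends only on $M$, and it is defined for every loopless matroid (see section \ref{sec review}).

\begin{df}
An element $e$ of a matroid is \emph{free} if it is not a coloop and every circuit containing it is spanning. The corresponding hyperplane of an arrangement is called \emph{generic}.
\end{df}

Thus a hyperplane is generic if the other hyperplanes have no common point and it contains none of their nonempty intersections.

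\begin{thm}\label{thm MY}
If $\cA$ contains a generic hyperplane, then (\ref{eq MY}) holds.
\end{thm}

This is a special case of the following statement about all arrangements.

\begin{thm}\label{thm error}
For every $\cA$ and every $e\in E$,
$$2(d+1)\,c_2c_1^{d-2}-d\,c_1^d\ \ge\ -\frac{d+1}{d-1}\sum_{F\ni e,\ \rk F\ge 2}c_1^{d-1}\cdot D_F .$$
\end{thm}

\begin{cor}\label{cor all}
(a) Every arrangement satisfies
$$2(d+1)\,c_2c_1^{d-2}\ \ge\ \Big(d-\frac{d+1}{d-1}\Big)c_1^d .$$

(b) Let $0<\epsilon<1$. If $|F|\le \epsilon\, n\rk (F)/r$ for all proper flats $F$, then
$$2(d+1)\,c_2c_1^{d-2}\ \ge\ \Big(d-\frac{\epsilon}{(d-1)(1-\epsilon)}\Big)c_1^d .$$
\end{cor}

There is a second way of extending $c_1^2\le 3c_2$ to higher dimension. Set
$$C_\lambda=\frac{1}{d+1}\prod_i\binom{d+1}{\lambda_i}=\frac{c_\lambda(\bP^d)}{c_d(\bP^d)} .$$
Denote by $\mu(M)$ the absolute value of the M\"obius invariant of $M$.

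\begin{thm}\label{thm all numbers}
Let $M$ be any loopless matroid of rank $d+1\ge 2$, and let $\lambda$ be a partition of $d$. Then $c_\lambda\le C_\lambda\,\mu(M)$. If $M$ has a free element, then
$$c_\lambda\ \le\ C_\lambda\, c_d .$$
\end{thm}

For example, if $U$ is the complement of a complex arrangement with a generic hyperplane, its log canonical volume is at most $(d+1)^{d-1}|\chi(U)|$. As far as we know, this is new in characteristic zero too. In every dimension and every positive characteristic, the constants in Theorems \ref{thm MY} and \ref{thm all numbers} cannot be improved.

We do not prove (\ref{eq MY}) for all arrangements, that is, we are not able to remove the error term from Theorem \ref{thm error}. Also, our proof of Theorem \ref{thm error} uses rational functions and does not apply to non-realizable matroids.

Section \ref{sec review} collects known facts. In section \ref{sec growth} we bound from below the growth of spaces of rational functions with poles along $\cA$. In section \ref{sec intersection} we reduce the Miyaoka--Yau inequality to the variation of the volume of a line bundle, and deduce Theorems \ref{thm MY} and \ref{thm error}. Theorem \ref{thm all numbers} is proved in section \ref{sec deletion}. The examples in the final section include the ones that show optimality.

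\section{Review of Chow rings, wonderful models}\label{sec review}

\noindent{\bf Chow rings.} Let $M$ be a loopless matroid of rank $r=d+1$ on $E$. Its Chow ring $A(M)$ (\cite{FY}, \cite{AHK}), taken with real coefficients, has a generator $x_F$ for each nonempty proper flat $F$. The relations say that $x_Fx_G=0$ if $F$ and $G$ are incomparable, and that
$$\alpha=\sum_{F\ni e}x_F$$
does not depend on $e\in E$. The map $\deg$ sends the product over a maximal flag to $1$, and we extend it by zero outside degree $d$. Define
$$y_k=-\alpha+\sum_{\rk F\ge k}x_F\quad(1\le k\le r),\qquad \sum_i c_i=\prod_{k=1}^r(1+y_k).$$
Thus $y_r=-\alpha$ and $y_k-y_{k+1}=\sum_{\rk F=k}x_F$. We write $\beta=y_1$. All of this depends only on the lattice of flats. Up to sign, the $c_i$ are the Chern--Schwartz--MacPherson cycles used in \cite{Ma} (see \cite{BEST}, section 8).

We need two ring homomorphisms from \cite{BHMPW}, sections 2 and 3. For a nonempty proper flat $F$ there is
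$$\varphi_F:A(M)\to A(M|F)\otimes A(M/F).$$
It sends $x_G$ to $x_G\otimes 1$ if $G\subsetneq F$, to $1\otimes x_{G- F}$ if $G\supsetneq F$, and to $0$ if $G$ and $F$ are incomparable. It sends $x_F$ to $-\alpha\otimes 1-1\otimes\beta$ and $\alpha$ to $1\otimes\alpha$. One has
$$\deg(x_Fa)=(\deg\otimes\deg)\,\varphi_F(a).$$
From these formulas, if $\rk F=k$, then
\begin{equation}\label{eq restriction}
\varphi_F(y_i)=y_i\otimes 1\ \ (i\le k),\qquad \varphi_F(y_i)=1\otimes y_{i-k}\ \ (i>k).
\end{equation}
For $e\in E$ there is
$$\theta:A(M\setminus e)\to A(M),\qquad x_F\mapsto x_F+x_{F\cup e},$$
where a variable is zero if its index is not a flat. If $e$ is not a coloop, then $\theta$ preserves $\deg$.

\medskip
\noindent{\bf Positivity.} Let $N$ be another matroid on $E$. For $1\le k\le\rk N$ put
$$y_k^N=-\alpha+\sum_{\rk_N F\ge k}x_F\ \in A(M).$$
Call a class \emph{positive} if it is a polynomial with nonnegative coefficients in $\alpha$ and in the homogeneous parts of the products $\prod_{k\le j}(1+y^N_k)$, for various $N$ and $j\le \rk N$.

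\begin{prop}\label{prop positive}
If $a$ is positive, then $\deg a\ge0$ and $\deg(x_Fa)\ge 0$ for all $F$.
\end{prop}
\begin{proof}
The product above is the restriction, from the permutohedral variety, of the total Chern class of the dual tautological subbundle of the rank $j$ truncation of $N$ (\cite{BEST}, Appendix III). These Chern classes are nonnegative Minkowski weights (\cite{BEST}, section 7). So are $\alpha$ and the Bergman class of $M$. By the fan displacement rule \cite{FS}, the product of $a$ with the Bergman class is a nonnegative Minkowski weight. The numbers in the statement are its values at the origin and at the ray of $F$.
\end{proof}

\noindent{\bf Wonderful models.} Let $\cA$ be as in the introduction. Then $A(M)$ is the Chow ring of $W$, with $x_F=[D_F]$, and $\alpha$ is the hyperplane class. By \cite{DP}, $W$ is covered by charts indexed by the maximal flags $F_1\subset\ldots\subset F_r=E$. Choose $b_k\in F_k- F_{k-1}$. The functions $\ell_{b_k}/\ell_{b_{k+1}}$, $1\le k\le d$, are coordinates on the chart and define the divisors $D_{F_k}$. No other component of $D$ meets the chart. For $f\in F_k- F_{k-1}$, the function $\ell_f/\ell_{b_k}$ is a unit. It follows that the functions $1/\ell_{b_k}$, on the various charts, are local generators of a line bundle of class $y_k$.

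We write $\ang F\subset V^*$ for the span of the $\ell_e$ with $e\in F$, and $\ell_B=\prod_{e\in B}\ell_e$. The next formula is known (see \cite{BEST}); we give a proof valid in all characteristics.

\begin{lem}\label{lem chern}
The total Chern class of $\Omega^1_W(\log D)$ is $\prod_k(1+y_k)$.
\end{lem}
\begin{proof}
Let $\cE$ be the $\cO_W$-module generated by the forms $d\ell_e/\ell_e$ on $V$. On a chart it has basis $d\ell_{b_k}/\ell_{b_k}$, $1\le k\le r$. Contraction with the Euler vector field is a surjection $\cE\to\cO_W$ with kernel $\Omega^1_W(\log D)$. Take a general complete flag $V_1\subset\ldots\subset V_r=V^*$, and filter $\cE$ by its intersections with the spaces $K(V)\cdot dV_j$. On a chart, let $m_k$ span the line $\ang{F_k}\cap V_{r-k+1}$. The forms $dm_k/\ell_{b_k}$ differ from the previous basis by an invertible triangular matrix, and they are adapted to the filtration. So the graded pieces are the line bundles generated by the $1/\ell_{b_k}$.
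\end{proof}

\noindent{\bf Broken circuits.} Let $\ell_1,\ldots,\ell_s$ be any list of nonzero linear forms, and let $R=K[1/\ell_1,\ldots,1/\ell_s]$, graded by giving the generators degree $1$. A broken circuit is a circuit with its least element removed. A set is \emph{nbc} if it contains no broken circuit. Every nbc set is independent and lies in an nbc basis.

\begin{thm}[\cite{PSp}, see also \cite{BV}]\label{thm nbc}
The monomials $\prod_i\ell_i^{-a_i}$, for $a\in\bN^s$ with nbc support, form a basis of $R$.
\end{thm}

\section{Growth of spaces of rational functions}\label{sec growth}

\noindent{\bf Lattice points.} Fix $m\in\bN$. For $x\in\bN$ let
$$\Pi_d(x)=\{a\in\bN^d\ |\ a_1+\ldots+a_k\le x+(k-1)m\ \text{ for }1\le k\le d\},$$
and let $p_d(x)$ be its cardinality. These are the lattice points of a polytope of Pitman and Stanley \cite{PSt}, whose volume is
\begin{equation}\label{eq abel}
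x(x+dm)^{d-1}/d!\,.
\end{equation}
For $A\subset\Pi_d(x)$, let $A^+\subset\Pi_d(x+1)$ be the union of $A$ and its translates by the $d$ unit vectors. The following is a normalized matching property. The use of log-concavity in its proof follows the product theorem of \cite{Ha} and \cite{HK}.

\begin{lem}\label{lem shadow}
For every $A\subset \Pi_d(x)$, we have $|A^+|/p_d(x+1)\ge |A|/p_d(x)$.
\end{lem}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. The slice $a_1=x-u$ of $\Pi_d(x)$ is $\Pi_{d-1}(u+m)$. Hence $p_d(x)=\sum_{u=0}^xp_{d-1}(u+m)$. Partial sums of a positive log-concave sequence are log-concave, so $p_d$ is log-concave for every $d$. Put $p_d(-1)=0$, and subdivide $[0,1]$ in two ways, by the intervals
\begin{align*}
I_u&=[p_d(u-1),p_d(u)]/p_d(x)&&(0\le u\le x),\\
J_u&=[p_d(u-1),p_d(u)]/p_d(x+1)&&(0\le u\le x+1).
\end{align*}
By log-concavity, $p_d(u)/p_d(x)\le p_d(u+1)/p_d(x+1)$ for $u\le x$. Thus $I_u\subset J_u\cup J_{u+1}$.

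Let $\rho_u$ be the density of $A$ in the slice $a_1=x-u$ of $\Pi_d(x)$. Let $\rho^+_u$ be the density of $A^+$ in the slice $a_1=x+1-u$ of $\Pi_d(x+1)$. Translation by the first unit vector gives $\rho_u^+\ge\rho_u$. The induction hypothesis gives $\rho^+_{u+1}\ge\rho_u$. So the step function equal to $\rho^+_u$ on $J_u$ dominates the step function equal to $\rho_u$ on $I_u$. Their integrals are the two sides of the inequality.
\end{proof}

\noindent{\bf Rational functions.} We now count functions by their leading exponents, as in the theory of Okounkov bodies \cite{LM}. Let $R$ be as in Theorem \ref{thm nbc}. Order $\bN^s$ lexicographically, comparing the last coordinates first. For $0\ne g\in R$, let $\nu(g)$ be the largest exponent in the expansion of $g$ in the nbc basis. On a subspace $L\subset R$, the function $\nu$ takes exactly $\dim L$ values.

A circuit $C$ gives a linear relation among the $1/\ell_{C- i}$, $i\in C$, whose largest term is that of the broken circuit. So every monomial is a combination of nbc monomials that are not larger than it. Hence, if $\delta_i$ is the $i$-th unit vector,
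\begin{equation}\label{eq shift}
\nu(g/\ell_i)=\nu(g)+\delta_i\quad\text{whenever the right side has nbc support.}
\end{equation}

For a subspace $\Lambda\subset V^*$, let $\pi_\Lambda(g)$ be the order of the pole of $g$ along the zero set of $\Lambda$. This is the multiplicity of the denominator minus that of the numerator, so $-\pi_\Lambda$ is a valuation.

\begin{lem}\label{lem poles}
Let $a=\nu(g)$ have support $i_1>i_2>\ldots$, and let $\Lambda=\ang{i_1,\ldots,i_k}$. Then $a_{i_1}+\ldots+a_{i_k}\le\pi_\Lambda(g)$.
\end{lem}
\begin{proof}
We use induction on $k$. For $k=0$ both sides vanish. Let $i=i_1$ and $H=\{\ell_i=0\}$. Only $\ell_1,\ldots,\ell_i$ occur in the expansion of $g$, and $1/\ell_i$ occurs with exponent at most $a_i$. Since $\{i\}$ is nbc, the forms $\ell_1,\ldots,\ell_{i-1}$ restrict to nonzero forms on $H$. If $C$ is a circuit of the restricted list, then $C$ or $C\cup i$ is a circuit of the original list, with the same least element. So if $J\subset\{1,\ldots,i-1\}$ and $J\cup i$ is nbc, then $J$ is nbc for the restricted list. Therefore $\bar g=(\ell_i^{a_i}g)|_H$ is nonzero, and $\nu(\bar g)=(a_1,\ldots,a_{i-1})$.

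Write $\ell_i^{a_i}g$ as a polynomial divided by a monomial in $\ell_1,\ldots,\ell_{i-1}$. Along the zero set of $\Lambda$, restriction to $H$ preserves the multiplicity of the denominator and does not decrease that of the numerator. So $\pi_{\Lambda/\ang i}(\bar g)\le\pi_\Lambda(g)-a_i$. Now apply the induction hypothesis to $\bar g$.
\end{proof}

\begin{prop}\label{prop growth}
Assume that the $\ell_i$ span $V^*$. Let $L$ be a subspace of a graded piece of $R$. Suppose that
$$\pi_\Lambda(g)\le x+(\dim\Lambda-1)m$$
for all $0\ne g\in L$ and all $\Lambda$ with $1\le\dim\Lambda\le d$. Then, for all $j\in\bN$,
$$\frac{\dim R_jL}{p_d(x+j)}\ \ge\ \frac{\dim L}{p_d(x)} .$$
\end{prop}
\begin{proof}
The space $R_1L$ satisfies the hypothesis with $x+1$ in place of $x$. So we can assume $j=1$. List the nbc bases in any order, and assign each exponent with nbc support to the first basis containing its support. If $a$ is assigned to $B$ and $b\in B$, then $a+\delta_b$ is also assigned to $B$.

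Let $B=\{b_1>\ldots>b_r\}$. An exponent of given degree supported in $B$ is determined by $(a_{b_1},\ldots,a_{b_d})$. Let $A_B\subset\bN^d$ be the set obtained in this way from the values of $\nu$ on $L$ that are assigned to $B$. For such a value $a$ and for $k\le d$, the set $\{b_1,\ldots,b_k\}$ meets the support of $a$ in its $k'$ largest elements, for some $k'\le k$. So $A_B\subset\Pi_d(x)$ by Lemma \ref{lem poles}. By (\ref{eq shift}), the corresponding set for $R_1L$ contains $A_B^+$. Summing Lemma \ref{lem shadow} over all $B$ gives the result.
\end{proof}

\section{Intersection numbers on the wonderful model}\label{sec intersection}

In this section $\cA$ is as in the introduction, and we omit $\deg$ from the notation. The first step is to eliminate $c_2$.

\begin{lem}\label{lem identity}
Let $m_F=c_1^{d-1}x_F$. Then
$$(d-1)(2rc_2-dc_1^2)c_1^{d-2}=\sum_F(r-2\rk F)\,m_F=r(\beta-\alpha)c_1^{d-1}-2c_1^d .$$
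\end{lem}
\begin{proof}
Summation by parts gives
$$2rc_2-dc_1^2=\sum_{k=1}^r y_k(c_1-ry_k)=\sum_{k=1}^{d}(y_k-y_{k+1})\big(kc_1-r(y_1+\ldots+y_k)\big).$$
Let $F$ have rank $k$, and let $c'$ and $c''$ be the first Chern classes of $M|F$ and $M/F$. By (\ref{eq restriction}), $\varphi_F$ sends $c_1$ to $c'+c''$, and it sends the last factor above to $kc''-(r-k)c'$. The top degrees of the two Chow rings are $k-1$ and $d-k$. Hence
\begin{equation}\label{eq mF}
m_F=\binom{d-1}{k-1}(c')^{k-1}(c'')^{d-k},
\end{equation}
and
$$c'(c'+c'')^{d-2}=\frac{k-1}{d-1}\,m_F,\qquad c''(c'+c'')^{d-2}=\frac{d-k}{d-1}\,m_F.$$
Since $k(d-k)-(r-k)(k-1)=r-2k$, we get the first equality. The second one follows from $\sum_{k=1}^d(r-2k)(y_k-y_{k+1})=r(y_1+y_r)-2c_1$.
\end{proof}

\begin{lem}\label{lem c1}
(a) The functions $1/\ell_B$, for $B$ a basis of $M$, generate a line bundle of class $c_1$. In particular $c_1$ is nef.

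(b) If $M$ is disconnected, then $c_1^d=0$.

(c) If $M$ is connected, then $c_1-\alpha$ is effective.

\noindent These statements also hold for $d=1$.
\end{lem}
\begin{proof}
(a) On a chart, $\ell_{b_1}\cdots\ell_{b_r}/\ell_B$ is regular because $|B\cap F_k|\le k$ for all $k$. It equals $1$ for $B=\{b_1,\ldots,b_r\}$.

(b) Rescaling the forms of one connected component defines a nontrivial action of $K^*$ on $\bP(V)$. It preserves all the ratios $\ell_B/\ell_{B'}$. So the morphism defined by (a) is not generically finite.

(c) For an increasing chain of flats $X$ ending at $E$, we construct a function $g_X$ of degree $-\rk X-1$. It will be a quotient of products of linear forms in $\ang X$, with only forms $\ell_e$ in the denominator, such that
$$\pi_\Lambda(g_X)\le\dim(\Lambda\cap\ang X)\quad\text{whenever }\ang X\not\subset\Lambda .$$
Start with $X=\{e\}$ and $g_X=\ell_e^{-2}$. If $X\ne E$, then $M/X\ne M\setminus X$ by connectedness. So some circuit $Y$ of $M/X$ is independent in $M$. Let $\ell$ span the line $\ang Y\cap\ang X$, let $X'$ be the closure of $X\cup Y$, and put $g_{X'}=g_X\ell/\ell_Y$. This has the required degree.

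Suppose $\ang{X'}\not\subset\Lambda$. Let $t$ be the rank in $M/X$ of $\{y\in Y\,|\,\ell_y\in\Lambda\}$. If $\ang X\not\subset\Lambda$, then $\pi_\Lambda(\ell/\ell_Y)\le t$, because $\ang Y\subset\Lambda$ implies $\ell\in\Lambda$. If $\ang X\subset\Lambda$, then $\pi_\Lambda(g_X\ell)=\rk X$ and $\pi_\Lambda(1/\ell_Y)=t$. In both cases
$$\pi_\Lambda(g_{X'})\le\dim(\Lambda\cap\ang X)+t\le\dim(\Lambda\cap\ang{X'}).$$
Finally, $g_E$ is a nonzero section of the line bundle of class $\sum_F\rk(F)x_F-(r+1)\alpha=c_1-\alpha$.
\end{proof}

\begin{prop}\label{prop main}
For every $e\in E$, we have $r(\beta-x_{\{e\}})c_1^{d-1}\ge 2c_1^d$.
\end{prop}
\begin{proof}
Let $\beta'=\beta-x_{\{e\}}$, and let $R$ be the ring generated by the $1/\ell_f$ with $f\ne e$. On a chart, $R_1$ generates the same module as $1/\ell_{b_1}$ if $b_1\ne e$, and as $1/\ell_{b_2}$ if $b_1=e$. So $R_1$ generates a line bundle of class $\beta'$, and $\beta'$ is nef. If $e$ is a coloop, we are done by Lemma \ref{lem c1}. Assume that it is not.

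Let $L$ be the span of the functions $\ell_e/\ell_B$, for $B$ a basis. It generates a line bundle of class $c_1$. Expanding $\ell_e$ in the basis $B$, we see that $\ell_e/\ell_B$ is a combination of functions $1/\ell_I$, with $I\subset E- e$ independent of size $d$. Hence $L\subset R_d$, and $\pi_\Lambda\le\dim\Lambda$ on $L$. On $R_1$ we have $\pi_\Lambda\le 1$.

Let $a$ and $N$ be positive integers. The space $R_aL^N$ generates a line bundle of class $Nc_1+a\beta'$. The associated morphism is birational onto its image, since the ratios of elements of $R_1$ generate the function field. The Hilbert function of the image is therefore
$$\dim R_{at}L^{Nt}=(Nc_1+a\beta')^d\,\frac{t^d}{d!}+O(t^{d-1}).$$
Apply Proposition \ref{prop growth} to $R_{at}L^{Nt}$, with $m=Nt$, $x=(N+a)t$ and $j=bt$, where $b\in\bN$. Let $t\to\infty$ and use (\ref{eq abel}). We find that the function
$$\Phi(s)=\frac{(c_1+s\beta')^d}{(1+s)(r+s)^{d-1}}$$
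satisfies $\Phi((a+b)/N)\ge\Phi(a/N)$. Thus $\Phi$ is nondecreasing on $[0,\infty)$. The inequality $\Phi'(0)\ge0$ reads
$$d\,\beta'c_1^{d-1}\ \ge\ \Big(1+\frac{d-1}{r}\Big)c_1^d=\frac{2d}{r}\,c_1^d .$$
This is the assertion.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm error}.} By Lemma \ref{lem identity} and Proposition \ref{prop main},
$$(d-1)(2rc_2-dc_1^2)c_1^{d-2}\ \ge\ -r(\alpha-x_{\{e\}})c_1^{d-1}.$$
The class $\alpha-x_{\{e\}}$ is the sum of the $x_F$ with $e\in F$ and $\rk F\ge2$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm MY}.} Let $e$ be free. If $F$ is a proper flat of rank at least $2$ containing $e$, then $e$ is a coloop of $M|F$. By (\ref{eq mF}) and Lemma \ref{lem c1} (b), $m_F=0$. So the error term in Theorem \ref{thm error} vanishes. \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{cor all}.} Since $c_1$ is nef, the sum in Theorem \ref{thm error} is at most $\alpha c_1^{d-1}$. If $M$ is connected, this is at most $c_1^d$ by Lemma \ref{lem c1} (c). If not, $c_1^d=0$, while $c_2c_1^{d-2}\ge0$ by Proposition \ref{prop positive}. This proves (a). For (b), average the definition of $\alpha$ over $e\in E$:
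$$r\alpha c_1^{d-1}=\frac rn\sum_F|F|\,m_F\le\epsilon\sum_F\rk(F)\,m_F=\epsilon\,(c_1+r\alpha)c_1^{d-1}.$$
Hence $r\alpha c_1^{d-1}\le\epsilon\, c_1^d/(1-\epsilon)$. \hfill$\Box$

\section{Deletion and contraction}\label{sec deletion}

In this section $M$ is any loopless matroid of rank $r=d+1\ge2$. Deletion and contraction were applied to tautological classes in \cite{BEST}, where they give an identity for the Tutte polynomial. For products of several Chern classes we get an inequality.

Let $\sigma_i$ denote the $i$-th elementary symmetric polynomial, and put
$$\gamma_i=\sigma_i(y_1,\ldots,y_d)\in A(M).$$
Note that $y_r$ is left out. Call a polynomial of degree $d$ \emph{admissible} if it is a nonnegative combination of products $t_1^j\prod_i\sigma_{\lambda_i}(t_1,\ldots,t_d)$ of degree $d$.

For a homogeneous polynomial $P$ of degree $d$ in $t_1,\ldots,t_r$, let $[P]$ be the sum of the coefficients of the monomials $t^a$ such that
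\begin{equation}\label{eq ballot}
a_1+\ldots+a_k\ge k\qquad(1\le k\le d).
\end{equation}
These monomials do not involve $t_r$. By the cycle lemma \cite{DM}, exactly one of the $r$ cyclic shifts of an exponent of degree $d$ satisfies (\ref{eq ballot}). So, for a partition $\lambda$ of $d$,
\begin{equation}\label{eq C}
\Big[\prod_i\sigma_{\lambda_i}(t_1,\ldots,t_d)\Big]=\Big[\prod_i\sigma_{\lambda_i}(t_1,\ldots,t_r)\Big]=C_\lambda .
\end{equation}

\begin{prop}\label{prop admissible}
If $P$ is admissible, then $\deg P(y_1,\ldots,y_d)\le\mu(M)[P]$. Moreover, $\deg\gamma_d=\mu(M)$.
\end{prop}

When $M$ is simple and $e$ is not a coloop, we use the following notation. For $1\le k\le d$, let $z_k$ be the sum of the $x_G$ over the flats $G$ of rank $k$ such that $e$ is a coloop of $M|G$. Then
$$y_k':=y_k-z_k$$
is the image under $\theta$ of the class $y_k$ of $M\setminus e$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm all numbers}.} We can assume that $M$ is simple. The classes $c_i$ and $\gamma_i-c_i=\alpha\gamma_{i-1}$ are positive. So Propositions \ref{prop positive} and \ref{prop admissible} and (\ref{eq C}) give
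$$c_\lambda\le\deg\prod_i\gamma_{\lambda_i}\le C_\lambda\,\mu(M).$$

Let now $e$ be free. Then $z_1+\ldots+z_d=\alpha$. Put $\zeta_k=-\sum_{i<k}z_i$, so that $\zeta_1=0$ and $\zeta_r=y_r$. The class $y_k-\zeta_k$ is the sum of the $x_F$ with $\rk F\ge k$ and $e\notin F$, so it is killed by $z_k$. It follows that
$$(1+y_k')(1+\zeta_k)=(1+y_k)(1+\zeta_{k+1}).$$
Multiplying these for $1\le k\le d$, we see that $c_i$ is the image under $\theta$ of the class $\gamma_i$ of $M\setminus e$. By Proposition \ref{prop admissible} for $M\setminus e$, we have $c_\lambda\le C_\lambda\,\mu(M\setminus e)$ and $c_d=\mu(M\setminus e)$. \hfill$\Box$

\medskip

The proof of Proposition \ref{prop admissible} rests on the next lemma. For $d\ge2$ and $P$ of degree $d$ in $t_1,\ldots,t_d$, define
$$TP=\frac{P(t_1,t_1,t_2,\ldots,t_{d-1})-P(0,t_1,t_2,\ldots,t_{d-1})}{t_1}.$$
If $P$ is admissible, so is $TP$. Checking on monomials, one sees that $[TP]=[P]$.

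\begin{lem}\label{lem deletion}
Let $M$ be simple, let $d\ge2$, and suppose that $e$ is not a coloop. For admissible $P$,
$$\deg_MP(y)\ \le\ \deg_{M\setminus e}P(y)+\deg_{M/e}TP(y).$$
Equality holds for $P=\sigma_d$.
\end{lem}
\begin{proof}
We can assume that $P=t_1^j\prod_i\sigma_{\lambda_i}$. Denote the classes of $M/e$ by $\bar y_1,\ldots,\bar y_d$ and $\bar\gamma_i$. Put
$$g(t)=\prod_i\sigma_{\lambda_i}(t,\bar y_1,\ldots,\bar y_{d-1})=\prod_i(\bar\gamma_{\lambda_i}+t\,\bar\gamma_{\lambda_i-1}).$$
We write $g[u,v]$ and $g[u,v,w]$ for divided differences, which are polynomials in their arguments. Let $\cS$ be the set of nonempty proper flats $F$ of $M/e$ whose closure in $M$ does not contain $e$. A nonempty flat of $M/e$ contained in a member of $\cS$ belongs to $\cS$.

\smallskip
{\it Step 1.} We show that
\begin{multline}\label{eq deletion}
\deg_MP(y)-\deg_{M\setminus e}P(y)=\deg_{M/e}TP(\bar y)\\
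-\sum_{F\in\cS}\deg_{M/e}\big(x_F\,\bar y_1^{\,j}\,g[0,\bar y_{\rk F},\bar y_{\rk F+1}]\big).
\end{multline}
The left side is the degree of $P(y)-P(y')=\sum_kz_kQ_k$. Here $Q_k$ is the divided difference of $P(y'_1,\ldots,y'_{k-1},t,y_{k+1},\ldots,y_d)$ at $t=y_k$ and $t=y'_k$. We have $z_1=x_{\{e\}}$, and $\varphi_{\{e\}}$ sends $y_1$, $y_1'$, $y_i$ $(i>1)$ to $0$, $\bar y_1$, $\bar y_{i-1}$. So the term $k=1$ gives $\deg TP(\bar y)$.

For $k\ge2$, the flats occurring in $z_k$ are the $G=F\cup e$ with $F\in\cS$ of rank $k-1$. We have $(M/e)|F=M|F$ and $(M/e)/F=M/G$. Let $\alpha_F$ and $\alpha_G$ be the classes $\alpha$ of $M|F$ and $M|G$, and consider $\theta:A(M|F)\to A(M|G)$. Then $\alpha_G=\theta(\alpha_F)+x_F$ and $\alpha_Gx_F=0$. Also $\deg(x_F\theta(a))=\deg a$ and $\deg\theta(a)=0$ for all $a$. Hence
\begin{equation}\label{eq push}
\deg(\alpha_G^i\,\theta(a))=\deg(\alpha_F^{i-1}a)\qquad(i\ge1).
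\end{equation}
The map $\varphi_G$ acts on the arguments of $Q_k$ by
\begin{gather*}
y_i'\mapsto\theta(y_i)\otimes1\ \ (i<k),\qquad y_i\mapsto1\otimes y_{i-k}\ \ (i>k),\\
y_k\mapsto-\alpha_G\otimes1,\qquad y_k'\mapsto1\otimes y_1 .
\end{gather*}
Compare this with (\ref{eq restriction}) for the flat $F$ of $M/e$. It shows that $\varphi_G(Q_k)$ is obtained from $h(t)=\bar y_1^{\,j}g[t,\bar y_k]$ by applying $(\theta\otimes1)\varphi_F$ to the coefficients and setting $t=-\alpha_G\otimes 1$. Since $\varphi_F(\bar y_{k-1})=-\alpha_F\otimes1$, formula (\ref{eq push}) gives
$$\deg_M(x_GQ_k)=-\deg_{M/e}(x_F\,h[0,\bar y_{k-1}]).$$
This proves (\ref{eq deletion}). If $P=\sigma_d$, then $g$ is linear and the sum in (\ref{eq deletion}) vanishes.

\smallskip
{\it Step 2.} We show that the sum in (\ref{eq deletion}) is nonnegative. For $1\le i\le d-1$, write $\bar y_i-\bar y_{i+1}=s_i+w_i$, where $s_i$ collects the flats of rank $i$ in $\cS$ and $w_i$ the others. Then $s_iw_h=0$ for $h\le i$. Put
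$$\xi_i=\bar y_{i+1}+w_1+\ldots+w_i\quad(0\le i\le d-1),\qquad\xi=\xi_{d-1}.$$
We have $\xi_{i-1}-\xi_i=s_i$, $s_i\xi_{i-1}=s_i\bar y_i$ and $s_i\xi_i=s_i\bar y_{i+1}$. Therefore
\begin{align*}
\sum_is_i\,g[0,\bar y_i,\bar y_{i+1}]&=\sum_i\big(g[0,\xi_{i-1}]-g[0,\xi_i]\big)\\
&=g[0,\bar y_1]-g[0,\xi]=\Big(\sum_{F\in\cS}x_F\Big)\,g[0,\bar y_1,\xi].
\end{align*}
By Proposition \ref{prop positive}, it is enough to show that $g[0,\bar y_1,\xi]$ is positive. By the Leibniz rule for divided differences, it is a sum of products of classes $\bar\gamma_i$, $\bar\gamma_i+\bar y_1\bar\gamma_{i-1}$ and $\bar\gamma_i+\xi\bar\gamma_{i-1}$. The first two kinds are positive by definition.

For the third kind, let $N=M\setminus e$. A flat of $M/e$ of rank $i$ has rank $i$ in $N$ if it belongs to $\cS$, and rank $i+1$ otherwise. So in $A(M/e)$ we have $y_1^N=\xi_0$ and $y_{i+1}^N=\bar y_{i+1}+w_i=\bar y_i-s_i$. Since $s_i(\xi_{i-1}-\bar y_i)=0$,
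$$(1+\xi_{i-1})(1+y^N_{i+1})=(1+\bar y_i)(1+\xi_i).$$
Multiplying these gives
$$\prod_{k=1}^d(1+y_k^N)=(1+\xi)\prod_{i=1}^{d-1}(1+\bar y_i).$$
The part of degree $i$ of the right side is $\bar\gamma_i+\xi\bar\gamma_{i-1}$, which is therefore positive.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop admissible}.} We use induction on $|E|$, and we can assume that $M$ is simple. If $d=1$, then $\deg y_1=|E|-1=\mu(M)$. Let $d\ge2$. If some $e$ is not a coloop, apply Lemma \ref{lem deletion}, together with $[TP]=[P]$ and $\mu(M)=\mu(M\setminus e)+\mu(M/e)$.

Otherwise $M$ is Boolean and $\mu(M)=1$. The wonderful model is toric, so $\prod_k(1+y_k)=1$ by Lemma \ref{lem chern}. Thus $\gamma_i=\alpha^i$. For $P=t_1^j\prod_i\sigma_{\lambda_i}$ we get
$$\deg P(y)=\deg\beta^j\alpha^{d-j}=\binom dj$$
by \cite{AHK}, Proposition 9.5. On the other hand, $P$ dominates $t_1^j\sigma_{d-j}(t_1,\ldots,t_d)$ coefficientwise, and all $\binom dj$ monomials of the latter satisfy (\ref{eq ballot}). \hfill$\Box$

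\section{Examples}

\noindent (a) Let $d=2$, and let $f$ be the number of intersection points of the $n$ lines. For a line, $m_F+2$ is the number of intersection points on it. For a point, $m_F+2$ is the number of lines through it. So Lemma \ref{lem identity} becomes
$$3c_2-c_1^2=f-n.$$
Thus removing the error term from Theorem \ref{thm error} amounts, for $d=2$, to the de Bruijn--Erd\H{o}s inequality $f\ge n$, as in \cite{EFU} and \cite{Ma}.

\medskip
\noindent (b) Let $\cA_q$ consist of all $\bF_q$-rational hyperplanes of $\bP^d$, with matroid $M_q$. Its restrictions to flats and its contractions are, after simplification, projective geometries over $\bF_q$. There are equally many flats of ranks $k$ and $r-k$. By (\ref{eq mF}), the number $m_F$ is the same for these two ranks. So, by Lemma \ref{lem identity}, equality holds in (\ref{eq MY}) for $\cA_q$.

\medskip
\noindent (c) Let $\cA_q^+$ be obtained from $\cA_q$ by adding a generic hyperplane over $\overline{\bF}_q$. We claim that for every $P$ of degree $d$ in $t_1,\ldots,t_r$,
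\begin{equation}\label{eq limit}
\lim_{q\to\infty}q^{-\binom r2}\deg_{M_q}P(y)=[P].
\end{equation}
We argue by induction on $r$, the case $r=1$ being trivial; compare the evaluation of monomials under divided symmetrization in \cite{Po}. For $P=t_r^d$ both sides are zero, since $\deg\alpha^d=1$. Hence it is enough to treat $P=(t_k-t_{k+1})P'P''$, where $P'$ is a monomial in the first $k$ variables and $P''$ is a monomial in the others. If $P'$ does not have degree $k-1$, both sides vanish. Otherwise $[P]=[P'][P'']$, with the variables of $P''$ renumbered. The number of flats of rank $k$ is asymptotic to $q^{k(r-k)}$, and
$$k(r-k)+\binom k2+\binom{r-k}2=\binom r2.$$
So (\ref{eq limit}) follows from (\ref{eq restriction}) and the induction hypothesis.

By the proof of Theorem \ref{thm all numbers}, the Chern number $c_\lambda$ of $\cA_q^+$ equals $\deg_{M_q}\prod_i\gamma_{\lambda_i}$. By (\ref{eq C}) and (\ref{eq limit}), the numbers $c_\lambda$ of both $\cA_q$ and $\cA_q^+$ are asymptotic to $C_\lambda\,q^{\binom r2}=C_\lambda\,\mu(M_q)$. In particular, for $\cA_q^+$,
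$$\frac{c_\lambda}{c_d}\to C_\lambda,\qquad\frac{2(d+1)\,c_2c_1^{d-2}}{c_1^d}\to d .$$
Letting $q$ run through the powers of a fixed prime shows that the constants in Theorems \ref{thm MY} and \ref{thm all numbers} are optimal.

\end{document}
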